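\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\def\Proof{{\sl Proof.}\ }
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}

\title[Lie algebras with two defining relations]{Embeddings and algorithmic problems for Lie algebras with two defining relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely presented Lie algebra over an arbitrary field
embeds into a Lie algebra with two generators and two defining relations. In
characteristic zero one of the relations can always be $[h,[h,z]]=z$. Hence the
word problem for Lie algebras and for right-symmetric algebras, which is
decidable for one defining relation, is undecidable for two. We also prove that
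no algorithm decides whether a Lie algebra with two generators and two defining
relations is zero.
\end{abstract}

\maketitle

\section{Introduction}

The theory of a single defining relation begins with two theorems of
W.\,Magnus on groups, the Freiheitssatz \cite{Mag1} and the decidability of the
word problem \cite{Mag2}. A.\,I.\,Shirshov \cite{Shir2} obtained both of them
for Lie algebras. D.\,Kozybaev, L.\,Makar-Limanov, and U.\,Umirbaev \cite{KMU}
extended them to right-symmetric algebras, that is, to algebras with the
identity $(xy)z-x(yz)=(xz)y-x(zy)$. Later Y.\,Li, Q.\,Mo, and X.\,Zhao
\cite{LMZ} did the same for brace algebras in characteristic zero.

With enough relations the word problem for Lie algebras becomes undecidable, as
L.\,A.\,Bokut' \cite{Bok1} showed over every field. This leaves the question of
how many relations are needed, and first of all whether Shirshov's theorem
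holds for two relations. A construction of G.\,P.\,Kukin \cite{Kukin} (see also
\cite[Section 4.2.2]{BC}) turns a semigroup with two generators, $m$ relations,
and undecidable word problem into a Lie algebra with $m+6$ relations and
undecidable word problem. Applied to the three-relator semigroup of
Yu.\,V.\,Matiyasevich \cite{Mat}, it gives nine relations. This is the smallest
number that we could extract from the literature. For groups, the survey
\cite{LN} gives V.\,V.\,Borisov's twelve relations as the record and lists the
case of two relations as open.

In this paper we settle the question for Lie algebras. We prove that every
finitely presented Lie algebra over a field $k$ embeds into an algebra of the
form
\begin{equation}\label{f1}
\Lie\langle h,z\mid P(\ad h)z=0,\ R=0\rangle ,
\end{equation}
where $R$ is a Lie polynomial and $P\in k[T]$ depends only on $k$. If the
characteristic is zero or greater than $242$, the first relation can be taken
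to be $[h,[h,z]]=z$. It follows that two is the least number of relations for
which the word problem is undecidable, both for Lie algebras and for
right-symmetric algebras. Embeddings into Lie algebras with two generators were
already found by Shirshov \cite{Shir1} (see also \cite{BCM}), but they do not
lower the number of relations.

Bokut' \cite{Bok2} proved a Lie analogue of the Adian--Rabin theorem
\cite{Adian,Rabin}. In particular, the zero algebra cannot be recognized among
all finite presentations. We prove that it cannot be recognized even among the
presentations (\ref{f1}). This gives a negative answer to the Lie analogue of
Magnus's question on recognizing the trivial group among presentations with as
many relations as generators \cite[Problem 1.12]{Kour}.

Our argument resembles in part the proof of the Freiheitssatz in \cite{KMU}. There a
variable is multiplied by a long word in order to move the relation to a
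different degree, and leading words show that the ideal of the new relation
misses a given subalgebra. Both steps have analogues here. We multiply one letter in every
monomial of the $j$-th relation by a new variable $s_j$. This moves each
relation to a degree of its own, and the derivation $\partial/\partial s_j$
brings it back. Relations of different degrees become eigenvectors of $\ad h$
with different eigenvalues, so their sum implies each of them. Leading words
then show that the substitution of long words for generators, and one further
relation in the spirit of Adian and Rabin, cause no collapse. The recovery of
eigenvectors from their sum is a classical device, used by M.\,Kuranishi
\cite{Kur} to generate semisimple Lie algebras by two elements. The use of
words without overlaps for embeddings goes back to Shirshov.

Section 2 contains the facts about leading words that we need. In Section 3 we
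replace a given presentation by a graded one whose relations have different
degrees. The embedding theorem is proved in Section 4, and Section 5 is devoted
to algorithmic problems.

\section{Leading words}

Let $K$ be a field. Words in a well-ordered alphabet are compared first by
length and then lexicographically from the left. The greatest word occurring in
a nonzero associative polynomial $f$ is its {\em leading word} $\overline{f}$,
and $f$ is {\em monic} if this word has coefficient $1$. Lie polynomials are
regarded as associative ones by means of $[u,v]=uv-vu$.

We use the Diamond Lemma \cite[Theorem 1.2]{Berg} in the following form. Let
$S$ be a set of monic polynomials such that the leading word of one element is
never a subword of the leading word of another. An {\em overlap} is a word
$u=\overline{f}p=q\overline{g}$, where $f,g\in S$, the words $p,q$ are nonempty,
and $u$ is shorter than $\overline{f}\,\overline{g}$. It is {\em resolvable} if
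$fp-qg$ is a linear combination of elements $p'sq'$ with $s\in S$ and
$p'\overline{s}q'<u$. If all overlaps are resolvable, then the words containing
no $\overline{s}$, $s\in S$, form a basis of the algebra with defining
relations $S$.

We say that a family of words is {\em without overlaps} if no member is a
subword of another member, and no nonempty proper suffix of a member is a
prefix of the same or another member.

Let $M$ be a Lie algebra over $K$. Suppose that $h,w\in M$ are linearly
independent, $[h,w]=0$, and $\ad h$ is diagonalizable. Choose a basis $B$ of
$M$ which consists of eigenvectors of $\ad h$ and contains $h$ and $w$. The
{\em weight} $\mu(e)$ of $e\in B$ is its eigenvalue. Let $Y$ be a finite ordered
set of new letters with prescribed weights $\mu(y)\in K$. Extend the order to a
well-order of $B\cup Y$ in which $w$ is the least letter, $h$ is the greatest
letter, and the letters of $Y$ are greater than those of $B\setminus\{h\}$. The
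weight of a word is the sum of the weights of its letters. A polynomial is
{\em homogeneous} if all its words have the same weight.

The next lemma plays the role of the Freiheitssatz.

\begin{lm}\label{l1}
Let $f_1,\ldots,f_t$ be monic homogeneous Lie polynomials in $B\cup Y$. Suppose
that each $\overline{f_i}$ has the form $u$ or $uw$, where $u$ is a word in $Y$
of length at least two, and that the family
$\overline{f_1},\ldots,\overline{f_t}$ is without overlaps. Then $M$ embeds into
\[
M^*=\Lie\langle M,Y\mid [h,y]=\mu(y)y\ \ (y\in Y),\ \ f_1=\ldots=f_t=0\rangle .
\]
\end{lm}
\Proof The universal enveloping algebra of $M^*$ is generated by $B\cup Y$, and
its set $S$ of defining relations consists of
\[
ee'-e'e-[e,e']\ \ (e>e' \text{ in } B),\qquad hy-yh-\mu(y)y\ \ (y\in Y),\qquad
f_1,\ldots,f_t .
\]
Here $[e,e']$ is the product in $M$ written in the basis $B$. The leading words
are $ee'$, $hy$, and $\overline{f_i}$, and none of them is a subword of another.
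No leading word begins with $w$ or ends with $h$, and each $\overline{f_i}$
begins with a letter of $Y$. Together with the assumption on the words
$\overline{f_i}$, this leaves only two kinds of overlaps: $ee'e''$ with
$e>e'>e''$ in $B$, and $h\overline{f_i}$. Those of the first kind are resolvable
by the Jacobi identity, exactly as in the proof of the
Poincar\'e--Birkhoff--Witt theorem in \cite[Section 3]{Berg}.

Consider the overlap $h\overline{f}$, where $f=f_i$ has weight $\mu$ and
$\overline{f}=yp$ with $y\in Y$. For every letter $\ell$ put
$s_\ell=h\ell-\ell h-\mu(\ell)\ell$. Then $s_h=0$, and for $\ell\neq h$ the
polynomial $s_\ell$ belongs to $S$ and has leading word $h\ell$. For a word
$v=\ell_1\ldots\ell_r$ we have
\begin{equation}\label{f2}
hv-vh-\mu(v)v=\sum_{j=1}^r \ell_1\ldots\ell_{j-1}\,s_{\ell_j}\,\ell_{j+1}\ldots\ell_r .
\end{equation}
Since $h$ is the greatest letter, the leading word of each nonzero summand is
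at most $hv$. If $v=\overline{f}$, then the first summand is $s_yp$, and the
leading words of the other summands begin with $y<h$. Now add up the equalities
(\ref{f2}) for all words $v$ of $f$, with their coefficients in $f$. We obtain
\[
hf-s_yp=fh+\mu f+\Sigma ,
\]
where $\Sigma$ is a linear combination of elements $p's_\ell q'$ whose leading
words are less than $h\overline{f}$. The words $\overline{f}h$ and
$\overline{f}$ are also less than $h\overline{f}$. So the overlap is resolvable.

All leading words have length at least two. By the Diamond Lemma the elements
of $B$ remain linearly independent in the universal enveloping algebra of
$M^*$, and hence in $M^*$. $\Box$

\medskip

We also need long words of prescribed weight. Take two letters $a>b$ and put
$c_j=(\ad a)^jb$, so that $c_j$ is monic with leading word $a^jb$. Denote by
$\mathsf{R}_c$ the operator $u\mapsto[u,c]$, written on the right. For an
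integer $\nu$ put
\[
v_\nu=c_3\mathsf{R}_{c_2}^{\,\nu-2}\mathsf{R}_{c_1}\ \text{ if } \nu\geq 2,\qquad
v_\nu=c_3\mathsf{R}_{c_0}^{\,2-\nu}\mathsf{R}_{c_1}\ \text{ if } \nu<2 .
\]

\begin{lm}\label{l2}
The Lie polynomials $v_\nu$ are monic, $\deg_a v_\nu-\deg_b v_\nu=\nu$, and the
family $\overline{v_\nu}$, $\nu\in\mathbb{Z}$, is without overlaps.
\end{lm}
\Proof The formula for the degrees follows from
$\deg_ac_j-\deg_bc_j=j-1$. Suppose that $u$ is monic, $\overline{u}$ begins with
$a^3$, and $j\leq 2$. Then $\overline{u}\,a^jb>a^jb\,\overline{u}$, so $[u,c_j]$
is monic with leading word $\overline{u}\,a^jb$. Therefore $v_\nu$ is monic and
\[
\overline{v_\nu}=a^3b\,(a^2b)^{\nu-2}\,ab\quad\text{or}\quad
\overline{v_\nu}=a^3b\,b^{2-\nu}\,ab ,
\]
respectively. In these words $a^3$ occurs only at the beginning. A nonempty
suffix of one of them ends with $b$. If it is also a prefix of one of them, then
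it begins with $a^3$ and so is not a proper suffix. Similarly, one of our words
can occur in another only as a prefix. A word ending with $b$ splits uniquely
into blocks $a^jb$, and in $\overline{v_\nu}$ the block with $j=1$ occurs only
in the last place. Hence none of our words is a proper prefix of another.
$\Box$

\section{Relations of different degrees}

Throughout this section
\begin{equation}\label{f3}
L=\Lie\langle x_1,\ldots,x_n\mid r_1=\ldots=r_m=0\rangle
\end{equation}
is a Lie algebra over a field $k$, with $n\geq 1$ and $m\geq 3$. Some of the
$r_j$ may be zero. A free Lie algebra is spanned by right-normed monomials, so
\[
r_j=\sum_{i=1}^n u_{ji}(\ad x_1,\ldots,\ad x_n)\,x_i
\]
for some associative polynomials $u_{ji}$, possibly with constant terms.

Let $\Lambda$ be the free abelian group with basis
$\sigma_1,\ldots,\sigma_m,\tau_1,\ldots,\tau_n$, and put
$\sigma=\sigma_1+\ldots+\sigma_m$. Consider the alphabet
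\[
X=\{d_1,\ldots,d_m,\ t_1,\ldots,t_n,\ y_1,\ldots,y_n\}
\]
and grade $\Lie\langle X\rangle$ by
\[
\deg d_j=-\sigma_j,\qquad \deg t_i=-\tau_i,\qquad \deg y_i=\sigma+\tau_i .
\]
We write $D_j=\ad d_j$ and $T_i=\ad t_i$, and read the index $j$ modulo $m$.
Define
\begin{gather*}
\widehat{x}_i=T_iD_1\ldots D_m\,y_i,\qquad
y_{ij}=T_iD_1\ldots D_{j-1}D_{j+1}\ldots D_m\,y_i,\\
\rho_j=\sum_{i=1}^n u_{ji}(\ad\widehat{x}_1,\ldots,\ad\widehat{x}_n)\,y_{ij},
\end{gather*}
where the product in $y_{ij}$ contains all the $D_l$ except $D_j$. Then
$\deg\widehat{x}_i=0$ and $\deg y_{ij}=\sigma_j$. Let $\Phi$ be the following
list of relators, each shown with its degree:
\[
\begin{array}{lll}
[d_j,d_l] & (1\leq j<l\leq m), & -\sigma_j-\sigma_l;\\[2pt]
[d_j,t_i] & (1\leq j\leq m,\ 1\leq i\leq n), & -\sigma_j-\tau_i;\\[2pt]
D_j^2D_{j+1}\,y_i & (1\leq j\leq m,\ 1\leq i\leq n),\qquad &
\sigma+\tau_i-2\sigma_j-\sigma_{j+1};\\[2pt]
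\rho_j & (1\leq j\leq m), & \sigma_j .
\end{array}
\]
The {\em support} of a letter or a relator is the set of basis elements of
$\Lambda$ that occur in its degree.

\begin{lm}\label{l3}
The degrees of the letters of $X$ and of the relators of $\Phi$ are nonzero and
have all coordinates in $\{0,1,-1\}$. Different letters have different
supports, and different relators have different supports.
\end{lm}
\Proof The supports of the letters are $\{\sigma_j\}$, $\{\tau_i\}$, and
$\{\sigma_1,\ldots,\sigma_m,\tau_i\}$. The supports of the relators in the
first, second, and fourth rows are $\{\sigma_j,\sigma_l\}$,
$\{\sigma_j,\tau_i\}$, and $\{\sigma_j\}$. In the third row $\sigma_j$ has
coefficient $-1$ and $\sigma_{j+1}$ has coefficient $0$. The remaining
$\sigma_l$, as well as $\tau_i$, have coefficient $1$. This support has
$m\geq 3$ elements and determines $i$ and $j$. $\Box$

\medskip

The factor $D_{j+1}$ in the third row serves only to keep the degrees different
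modulo $2$.

\begin{lm}\label{l4}
The relations $\Phi$ imply $r_j(\widehat{x}_1,\ldots,\widehat{x}_n)=0$ for all
$j$.
\end{lm}
\Proof By the first two rows, the operators $D_j$ commute with each other and
with all $T_i$. Hence $D_jy_{ij}=\widehat{x}_i$, and by the third row
\[
D_j\widehat{x}_i=T_i\Big(\prod_{l\neq j,\,j+1}D_l\Big)D_j^2D_{j+1}\,y_i=0 .
\]
So $D_j$ commutes with all $\ad\widehat{x}_i$, and
\[
0=D_j\rho_j=\sum_{i=1}^n u_{ji}(\ad\widehat{x}_1,\ldots,\ad\widehat{x}_n)\,\widehat{x}_i
=r_j(\widehat{x}_1,\ldots,\widehat{x}_n).\quad\Box
\]

Next we realize the relations $\Phi$ in an algebra containing $L$. Let $K$ be an
extension of $k$ and let $\lambda:\Lambda\to K$ be an additive map. If $f$ is a
letter or a relator, we write $\lambda(f)$ for $\lambda(\deg f)$. Put
$O=K[s_1,\ldots,s_m,q_1,\ldots,q_n]$ and consider the semidirect sum
\[
M=(L\otimes_kO)\rtimes\Der_KO ,
\]
where $[l\otimes\varphi,l'\otimes\varphi']=[l,l']\otimes\varphi\varphi'$ and
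$[\delta,l\otimes\varphi]=l\otimes\delta(\varphi)$. We identify $L$ with
$L\otimes 1$. Put
\[
h=\sum_{j=1}^m\lambda(\sigma_j)s_j\frac{\partial}{\partial s_j}
+\sum_{i=1}^n\lambda(\tau_i)q_i\frac{\partial}{\partial q_i}
\]
and define a homomorphism $\pi:\Lie\langle X\rangle\to M$ by
\[
\pi(d_j)=\frac{\partial}{\partial s_j},\qquad
\pi(t_i)=\frac{\partial}{\partial q_i},\qquad
\pi(y_i)=x_i\otimes s_1\ldots s_mq_i .
\]

\begin{lm}\label{l5}
The operator $\ad h$ is diagonalizable on $M$, $[h,L]=0$, and
$[h,\pi(g)]=\lambda(g)\pi(g)$ for $g\in X$. Moreover, $\pi(\Phi)=0$ and
$\pi(\widehat{x}_i)=x_i$ for all $i$.
\end{lm}
\Proof If $\varphi$ is a monomial of $O$, then $l\otimes\varphi$,
$\varphi\,\partial/\partial s_j$, and $\varphi\,\partial/\partial q_i$ are
eigenvectors of $\ad h$, and their eigenvalues are read off from the exponents.
This gives the first sentence. Partial derivatives commute and $\pi(y_i)$ is
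linear in each $s_j$, so $\pi$ annihilates the first three rows of $\Phi$.
Finally, $\pi(\widehat{x}_i)=x_i\otimes 1$ and $\pi(y_{ij})=x_i\otimes s_j$.
Hence $\pi(\rho_j)=r_j\otimes s_j=0$. $\Box$

\medskip

If $\lambda(\sigma_1)\neq 0$ and $0\neq w\in L$, then $M$, $h$, and $w$ satisfy
the assumptions made before Lemma \ref{l1}.

It remains to choose $\lambda$ so that different degrees give different
eigenvalues. A finite field may be too small for this. In that case we pass to
an extension, and we have to keep all conjugates of the eigenvalues apart as
well.

\begin{lm}\label{l6}
For every field $k$ and every $N\geq 1$ there exist a finite Galois extension
$K$ of $k$, with group $\Gamma$, and elements $\lambda_1,\ldots,\lambda_N\in K$
with the following property. Two sums of the form
\[
\sum_{(i,\gamma)\in I}\pm\gamma(\lambda_i),\qquad
I\subseteq\{1,\ldots,N\}\times\Gamma,\quad |I|\leq 2N,
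\]
are different whenever their index sets $I$ are different.
\end{lm}
\Proof The difference of two such sums is
$\sum c_{i\gamma}\gamma(\lambda_i)$, where $c_{i\gamma}\in k$, at most $4N$
coefficients are nonzero, and at least one coefficient equals $\pm1$. If $k$ is
infinite, take $K=k$. We then have to avoid only finitely many hyperplanes in
$k^N$, which is possible.

Let $|k|=\kappa<\infty$ and let $K$ be the extension of degree $d$. There are at
most $(\kappa Nd)^{4N}$ nonzero arrays $(c_{i\gamma})$ with at most $4N$ nonzero
entries. Fix one of them and choose $i$ such that
$\theta=\sum_\gamma c_{i\gamma}\gamma$ is nonzero in $k[\Gamma]$. By the normal
basis theorem, the rank of $\theta$ as a $k$-linear operator on $K$ equals
$\dim\theta k[\Gamma]$.

We estimate this dimension by the usual uncertainty argument (compare
\cite{EKL}). The supports of the elements $\theta\gamma$ cover $\Gamma$, and each
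has at most $4N$ elements. The supports of a basis of $\theta k[\Gamma]$ chosen
among these elements still cover $\Gamma$. So the rank of $\theta$ is at least
$d/(4N)$.

Consequently, the equation $\sum c_{i\gamma}\gamma(\lambda_i)=0$ holds for a
proportion of at most $\kappa^{-d/(4N)}$ of all points of $K^N$. For large $d$ we
have $(\kappa Nd)^{4N}\kappa^{-d/(4N)}<1$, and then some point satisfies none of
these equations. $\Box$

\section{Algebras with two defining relations}

Let $P\in k[T]$ and $P(0)\neq 0$. We call $P$ {\em suitable} for the
presentation (\ref{f3}) if there exist
$R,C,\xi_1,\ldots,\xi_n\in\Lie\langle h,z\rangle$ such that, for every
$w\in\Lie\langle x_1,\ldots,x_n\rangle$, the algebra
\begin{equation}\label{f4}
G_w=\Lie\langle h,z\mid P(\ad h)z=0,\ \ R+[C,w(\xi_1,\ldots,\xi_n)]=0\rangle
\end{equation}
has the following properties:
\begin{enumerate}
\item[(a)] $x_i\mapsto\xi_i$ defines a homomorphism $L\to G_w$;
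\item[(b)] $h=[C,w(\xi_1,\ldots,\xi_n)]$ in $G_w$;
\item[(c)] if $w\neq 0$ in $L$, then the homomorphism in (a) is injective.
\end{enumerate}

\begin{rem}\label{r1}
If $w=0$ in $L$, then $G_w=0$.
\end{rem}
\noindent
Indeed, (a) and (b) give $h=0$, and then the first relation reads $P(0)z=0$.

\medskip

In a Lie algebra containing $h$ we say that $u$ {\em has weight} $\mu$ if
$[h,u]=\mu u$, allowing $u=0$. Weights add under the bracket. If a sum of
elements of pairwise different weights is zero, then every summand is zero.

\begin{lm}\label{l7}
For every field $k$ and all $n\geq1$, $m\geq 3$ there is a polynomial
$P\in k[T]$ which is suitable for all presentations (\ref{f3}).
\end{lm}
\Proof Enlarge the basis of $\Lambda$ by two elements $\alpha$ and $\beta$. Put
$X'=X\cup\{a_1,a_2,a_3\}$, where the new letters have degrees $\alpha$, $\beta$,
and $-\alpha-\beta$. Lemma \ref{l3} remains true for $X'$. Apply Lemma \ref{l6}
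with $N=m+n+2$, and let $\lambda:\Lambda\to K$ send the basis elements to
$\lambda_1,\ldots,\lambda_N$. If $k$ is infinite we may take $K=k$, and then all
sums over $\Gamma$ below have a single term.

By Lemmas \ref{l3} and \ref{l6} the elements $\gamma\lambda(g)$, where $g\in X'$
and $\gamma\in\Gamma$, are nonzero and pairwise different. Put
\[
P(T)=\prod_{g\in X',\ \gamma\in\Gamma}\big(T-\gamma\lambda(g)\big).
\]
This polynomial lies in $k[T]$, depends only on $k,n,m$, and satisfies
$P(0)\neq0$. Let $P_{g,\gamma}\in K[T]$ be the polynomial of degree less than
$\deg P$ which equals $1$ at $\gamma\lambda(g)$ and vanishes at the other roots
of $P$. In $K\otimes\Lie\langle h,z\rangle$ put
\[
g_\gamma=P_{g,\gamma}(\ad h)z .
\]
For a Lie polynomial $f$ in $X'$ over $k$, denote by $f_\gamma$ the result of
the substitution $g\mapsto g_\gamma$. The group $\Gamma$ acts on
$K\otimes\Lie\langle h,z\rangle$ through the coefficients, and
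$\delta(f_\gamma)=f_{\delta\gamma}$ for $\delta\in\Gamma$. Define
\begin{gather*}
\xi_i=\sum_{\gamma\in\Gamma}(\widehat{x}_i)_\gamma,\qquad
C=\sum_{\gamma\in\Gamma}[[a_1,a_2],a_3]_\gamma,\\
R=\sum_{f\in\Phi,\ \gamma\in\Gamma}f_\gamma
+\sum\big(\gamma\lambda(g)-\gamma'\lambda(g')\big)[g_\gamma,g'_{\gamma'}]-h .
\end{gather*}
The second sum in $R$ is taken over the unordered pairs
$\{(g,\gamma),(g',\gamma')\}$ in $X'\times\Gamma$ with $\gamma\neq\gamma'$. Its
terms do not depend on the order within the pair, and their coefficients are
nonzero. The elements $\xi_i$, $C$, and $R$ are fixed by $\Gamma$, so they belong
to $\Lie\langle h,z\rangle$.

We check (a) and (b) in $K\otimes G_w$, which contains $G_w$. The polynomial $P$
divides $(T-\gamma\lambda(g))P_{g,\gamma}$. So the first relation shows that
$g_\gamma$ has weight $\gamma\lambda(g)$. In particular, $\xi_i$ and $C$ have
weight $0$. The second relator is therefore a linear combination, with nonzero
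coefficients, of the elements
\begin{equation}\label{f5}
f_\gamma,\qquad [g_\gamma,g'_{\gamma'}],\qquad [C,w(\xi_1,\ldots,\xi_n)]-h ,
\end{equation}
which have weights $\gamma\lambda(f)$, $\gamma\lambda(g)+\gamma'\lambda(g')$, and
$0$. These weights are sums of the kind considered in Lemma \ref{l6}, with index
sets
\[
\operatorname{supp}f\times\{\gamma\},\qquad
(\operatorname{supp}g\times\{\gamma\})\cup(\operatorname{supp}g'\times\{\gamma'\}),
\qquad\emptyset .
\]
By Lemma \ref{l3} these sets are pairwise different. Hence the weights are
pairwise different, and all elements (\ref{f5}) vanish in $K\otimes G_w$. This
proves (b). It also shows that the subalgebras generated by
$\{g_\gamma\mid g\in X'\}$ for different $\gamma$ commute with each other, and
that each of these generating sets satisfies $\Phi$. By Lemma \ref{l4},
\[
r_j(\xi_1,\ldots,\xi_n)=\sum_{\gamma\in\Gamma}
r_j\big((\widehat{x}_1)_\gamma,\ldots,(\widehat{x}_n)_\gamma\big)=0 ,
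\]
which proves (a).

Now let $w\neq 0$ in $L$, and take $M$, $h$, and $\pi$ from Lemma \ref{l5}. We
apply Lemma \ref{l1} to the letters $a_1>a_2>a_3$, with weights $\lambda(a_i)$,
and to the single polynomial
\[
[[[a_1,a_2],a_3],w]-h .
\]
It is monic and homogeneous of weight $0$. Its leading word $a_1a_2a_3w$
consists of different letters and so does not overlap itself. Thus $M$ embeds
into the corresponding algebra $M^*$. Extend $\pi$ by $\pi(a_i)=a_i$ and
consider the homomorphism
\[
K\otimes\Lie\langle h,z\rangle\to M^*,\qquad h\mapsto h,\quad
z\mapsto\sum_{g\in X'}\pi(g).
\]
Since $\pi(g)$ has weight $\lambda(g)$, this homomorphism annihilates
$P(\ad h)z$. It sends $g_\gamma$ to $\pi(g)$ if $\gamma=1$ and to $0$ otherwise.
Hence it sends $\xi_i$ to $x_i$ and $C$ to $[[a_1,a_2],a_3]$, and it annihilates
all elements (\ref{f5}). So it induces a homomorphism $G_w\to M^*$. The
composition $L\to G_w\to M^*$ is the inclusion of $L$, and (c) follows. $\Box$

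\medskip

The degree of this polynomial $P$ is large. Substituting the long words of Lemma
\ref{l2} for the letters of $X$, we can lower it to two.

\begin{lm}\label{l8}
If the characteristic of $k$ is zero or greater than $242$, then $T^2-1$ is
suitable for all presentations (\ref{f3}) with $n=2$ and $m=3$.
\end{lm}
\Proof Define $\lambda:\Lambda\to\mathbb{Z}$ by sending
$\sigma_1,\sigma_2,\sigma_3,\tau_1,\tau_2$ to $1,3,9,27,81$. It maps different
vectors with coordinates in $\{0,1,-1\}$ to different integers between $-121$
and $121$, and these integers remain different in $k$. By Lemma \ref{l3}, the
values $\lambda(g)$, $g\in X$, are nonzero and pairwise different in $k$. The
same holds for the values $\lambda(f)$, $f\in\Phi$.

In $\Lie\langle h,z\rangle$ put
\[
a=\tfrac12(z+[h,z]),\qquad b=\tfrac12(z-[h,z]).
\]
For $f\in\Lie\langle X\rangle$ denote by $f^\circ$ the result of the
substitution $g\mapsto v_{\lambda(g)}(a,b)$. Define
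\[
\xi_i=\widehat{x}_i^{\,\circ},\qquad C=v_0(a,b),\qquad R=\sum_{f\in\Phi}f^\circ-h .
\]
The relation $[h,[h,z]]=z$ shows that $a$ and $b$ have weights $1$ and $-1$ in
$G_w$. By Lemma \ref{l2}, each $f^\circ$ with $f\in\Phi$ has weight
$\lambda(f)$, and $[C,w(\xi_1,\xi_2)]-h$ has weight $0$. These weights are
pairwise different, so all these elements vanish in $G_w$. This gives (b), and
Lemma \ref{l4} gives (a).

Let $w\neq0$ in $L$, and take $M$, $h$, and $\pi$ from Lemma \ref{l5} with
$K=k$. We apply Lemma \ref{l1} to two new letters $a>b$ of weights $1$ and $-1$
and to the polynomials
\[
v_{\lambda(g)}-\pi(g)\quad(g\in X),\qquad [v_0,w]-h ,
\]
where $\pi(g)$ is written in the basis $B$. They are monic and homogeneous, with
leading words $\overline{v_{\lambda(g)}}$ and $\overline{v_0}\,w$. The integers
$\lambda(g)$ and $0$ are pairwise different, and $w$ occurs only as the last
letter of the last word. By Lemma \ref{l2} this family of words is without
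overlaps. Thus $M$ embeds into the corresponding algebra $M^*$.

The homomorphism $\Lie\langle h,z\rangle\to M^*$ given by $h\mapsto h$ and
$z\mapsto a+b$ annihilates $[h,[h,z]]-z$ and sends the elements $a,b$ to the
letters of the same name. Hence it sends $f^\circ$ to $\pi(f)$ for every
$f\in\Lie\langle X\rangle$. By Lemma \ref{l5} it sends $\xi_i$ to $x_i$ and the
second relator of $G_w$ to $[v_0,w]-h=0$. So the inclusion of $L$ into $M^*$
factors through $G_w$, and (c) follows. $\Box$

\medskip

Put $P_k=T^2-1$ if the characteristic of $k$ is zero or greater than $242$.
Otherwise let $P_k$ be the polynomial given by Lemma \ref{l7} for $n=2$ and
$m=3$. In both cases $P_k$ is suitable for every presentation with two
generators and three relations.

\begin{theor}\label{t1}{\bf (Embedding theorem)}
Every finitely presented Lie algebra over an arbitrary field $k$ embeds into a
Lie algebra with two generators and two defining relations, of the form
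\[
\Lie\langle h,z\mid P_k(\ad h)z=0,\ R=0\rangle .
\]
If the characteristic of $k$ is zero or greater than $242$, then the first
relation is $[h,[h,z]]=z$.
\end{theor}
\Proof We may assume that the given algebra $L$ is nonzero and is presented as
in (\ref{f3}). Choose $w\neq0$ in $L$. By Lemma \ref{l7}, $L$ embeds into an
algebra $L'=G_w$ with two generators and two relations. Adding a zero relator,
we present $L'$ with $n=2$ and $m=3$. The polynomial $P_k$ is suitable for this
presentation. Property (c), applied to a nonzero element of $L'$, gives the
required embedding. $\Box$

\begin{rem}\label{r2}
In the last statement of Theorem \ref{t1} the degree of the first relation
cannot be lowered. Indeed, a Lie algebra with two generators which satisfy a
nontrivial relation of degree at most two has dimension at most two.
\end{rem}

\section{Algorithmic problems}

In this section $k$ is a prime field, so that Lie polynomials can serve as
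inputs of algorithms. Extension of scalars does not change whether an element or
an algebra is zero. Hence our results on the word problem and on recognizing the
zero algebra hold over every field, for polynomials with coefficients in its
prime subfield.

By the theorem of Bokut' \cite{Bok1}, there is a finitely presented Lie algebra
$L_0$ over $k$ with undecidable word problem. By the theorem of Shirshov
\cite{Shir2}, such an algebra cannot be given by one relation. The next theorem
closes the gap between these results.

\begin{theor}\label{t2}
There exists a Lie algebra over $k$ with two generators, two defining relations,
and undecidable word problem.
\end{theor}
\Proof By Theorem \ref{t1}, $L_0$ embeds into an algebra $G$ with two generators
and two relations. Fix Lie polynomials representing the images of the generators
of $L_0$. Substitution of these polynomials reduces the word problem of $L_0$ to
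that of $G$. $\Box$

\medskip

It follows that the decidability theorem for right-symmetric algebras with one
relation \cite[Theorem 1]{KMU} is also best possible.

\begin{co}\label{c1}
There exist a right-symmetric algebra and a Poisson algebra over $k$, each with
two generators, two defining relations, and undecidable word problem.
\end{co}
\Proof Let $G$ be the algebra from Theorem \ref{t2}. Let $A$ be the
right-symmetric algebra with the same generators and relations, where
$[u,v]=uv-vu$. Since $A$ is a Lie algebra under this bracket, there is a natural
homomorphism $G\to A$. Associative algebras are right-symmetric, so there is
also a natural homomorphism from $A$ to the universal enveloping algebra of $G$.
The composition is injective by the Poincar\'e--Birkhoff--Witt theorem. Thus a
Lie polynomial vanishes in $A$ if and only if it vanishes in $G$. The same
argument applies to Poisson algebras, with the symmetric algebra of $G$ in place
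of the universal enveloping algebra. $\Box$

\medskip

We now turn to the analogue of the Adian--Rabin theorem. Let $\mathcal{P}$ be a
property of Lie algebras which is invariant under isomorphisms. Assume that the
zero algebra has $\mathcal{P}$, and that some finitely presented Lie algebra
$L_1$ embeds into no finitely presented algebra with $\mathcal{P}$.

\begin{theor}\label{t3}
There is no algorithm which decides, for a given $R\in\Lie\langle h,z\rangle$,
whether the algebra $\Lie\langle h,z\mid P_k(\ad h)z=0,\ R=0\rangle$ has the
property $\mathcal{P}$.
\end{theor}
\Proof The direct sum $L_0\oplus L_1$ is finitely presented. By Theorem \ref{t1}
it embeds into an algebra $L$ presented as in (\ref{f3}) with $n=2$ and $m=3$.
The word problem of $L$ is undecidable, and $P_k$ is suitable for its
presentation. The elements $R,C,\xi_1,\xi_2$ in (\ref{f4}) do not depend on $w$,
so the second relator of $G_w$ can be computed from $w$. If $w=0$ in $L$, then
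$G_w=0$ by Remark \ref{r1}, and $G_w$ has $\mathcal{P}$. If $w\neq0$ in $L$, then
$G_w$ contains $L_1$ and does not have $\mathcal{P}$. An algorithm for
$\mathcal{P}$ would therefore solve the word problem of $L$. $\Box$

\begin{co}\label{c2}
For Lie algebras with two generators and two defining relations, none of the
following properties is algorithmically recognizable: being zero, finite
dimensional, abelian, nilpotent, solvable, or free, and having decidable word
problem.
\end{co}
\Proof For the first five properties take as $L_1$ the free Lie algebra of rank
two. For freeness, with rank zero allowed, take the abelian algebra of dimension
two. For the last property take $L_0$. $\Box$

\medskip

In particular, over $\mathbb{Q}$ no algorithm decides whether a given element
generates the one-relator algebra $\Lie\langle h,z\mid[h,[h,z]]=z\rangle$ as an
ideal.

We finish with three questions that our method does not answer. The bound $242$
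comes from a convenient choice of weights, and we have not tried to optimize it.
In characteristic $p$, however, the words in $a$ and $b$ have only $p$ different
weights.

\begin{prob}\label{pr1}
Does Theorem \ref{t1} hold with a first relation of degree three over every
field?
\end{prob}

To separate the relations we divide by differences of eigenvalues, and this is
not possible over $\mathbb{Z}$.

\begin{prob}\label{pr2}
Does every finitely presented Lie ring embed into a Lie ring with two defining
relations?
\end{prob}

Corollary \ref{c1} uses only relations written in terms of commutators. In a
right-symmetric algebra $\ad h$ need not be a derivation of the product, so
other relations cannot be separated in the same way.

\begin{prob}\label{pr3}
Does every finitely presented right-symmetric algebra embed into a
right-symmetric algebra with two defining relations?
\end{prob}

\end{document}
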